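\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\prc}{\mathrm{prc}}
\newcommand{\mlt}{\mathrm{mlt}}
\newcommand{\PD}{\mathrm{PD}}

\title[Existence of the MLE in coloured DAG models]{A short proof of the MLE criterion for coloured directed Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
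Makam, Reichenbach and Seigal showed that existence and uniqueness of the maximum likelihood estimate (MLE) in a Gaussian model on a compatibly coloured directed acyclic graph are decided by linear independence conditions on the data. We prove their theorem without computing the estimate. In Cholesky coordinates the likelihood is a polynomial times a Gaussian factor, and everything depends on the subspace along which that factor is constant. We also give short proofs of their threshold bounds, their comparison with undirected models, and their stability theorem.
\end{abstract}

\maketitle

\section*{Introduction}

A directed acyclic graph (DAG) specifies a system of linear regressions with independent Gaussian errors. Colouring the graph, and tying together the parameters that share a colour, gives the \emph{restricted DAG (RDAG) models} of Makam, Reichenbach and Seigal~\cite{MRS}. Their main theorem \cite[Theorem~4.4]{MRS} attaches a matrix of data to each vertex colour. It reads off from the row relations of these matrices whether the likelihood is unbounded, has several maximisers, or has exactly one.

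We give a simpler proof of this theorem. The idea can be seen in a small case, which serves as our running example.

\begin{example}\label{ex:first}
Let vertices $1,2$ be blue and $3,4$ be black, with red edges $3\to1$, $3\to2$ and green edges $4\to1$, $4\to2$ (cf.~\cite[Example~5.5]{MRS}). The concentration matrices in the model are $a\T a$, where
\[
a=\begin{pmatrix} d&0&u&v\\ 0&d&u&v\\ 0&0&e&0\\ 0&0&0&e\end{pmatrix},\qquad d,e>0 .
\]
Take one sample $y$ with $(y_3,y_4)\neq0$ and put $w=uy_3+vy_4$. The likelihood is proportional to
\[
d^2e^2\,\exp\Big(-\tfrac12\big[(dy_1+w)^2+(dy_2+w)^2+e^2(y_3^2+y_4^2)\big]\Big).
\]
If $y_1=y_2$, we can send $d\to\infty$ while holding the exponent fixed, so the likelihood is unbounded. If $y_1\neq y_2$, the bracket is positive definite in $(d,w,e)$, so the exponential dominates and a maximum exists. It is not unique, because a whole line of pairs $(u,v)$ gives the same $w$.
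\end{example}

The proof in \cite{MRS} is elementary and finds the estimate explicitly. It splits the log-likelihood into one problem for each vertex colour. Each problem is solved by least squares in the edge parameters and then by calculus in the variance, and a monotonicity statement justifies doing one after the other \cite[Lemma~4.10]{MRS}. The same regression method is used for uncoloured models in \cite[Section~5]{LHUZ}. We know of no other proof in the coloured case.

Our proof of the theorem (Theorem~\ref{thm:main} below) solves none of these problems, and it uses no projections or derivatives. It asks only whether a matrix $k$ with $kY=0$, where $Y$ is the data and $k$ respects the coloured graph, can have a non-zero diagonal. If so, the likelihood is unbounded along $k$. If not, the MLEs form one coset of the space of such $k$. The explicit estimator follows afterwards, see Remark~\ref{rem:formula}.

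Several ingredients are not ours. The Cholesky coordinates for RDAG models, and the relation between $aY$ and the augmented sample matrices, come from \cite{MRS}; we derive both below. Concavity of the log-likelihood in the Cholesky factor is well known, see \cite[Section~2.1]{KORR} and \cite{LHUZ}. In \cite{KORR} it is combined with decay at infinity, supplied there by an $\ell_1$ penalty, to show that a penalised estimate exists. Our contribution is to obtain the decay by factoring out the matrices that annihilate the data, which yields all three parts of the theorem together.

The later sections, which the main proof does not need, shorten the proofs of three further theorems of \cite{MRS}. Section~\ref{sec:thresholds} gives the threshold bounds without the concavity theorem for matrix blow-ups from~\cite{DM}. Section~\ref{sec:rcon} compares RDAG models with the undirected models of \cite{HL}, replacing an induction over Cholesky entries by a dimension count. Appendix~\ref{sec:stability} treats stability. For subsequent work on coloured models, see \cite{BKMS,CGIK,HKS}.

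\section{Preliminaries}

\subsection{RDAG models}
Let $\Gcal$ be a DAG on $\{1,\dots,m\}$, labelled so that $j\to i$ implies $j>i$. A colouring $c$ gives each vertex $i$ a colour $c(i)$ and each edge $j\to i$ a colour $c(ij)$. It is \emph{compatible} if no colour is used for both a vertex and an edge, and edges of equal colour point to vertices of equal colour. All colourings in this paper are compatible.

For a vertex colour $s$, let $\alpha_s$ count the vertices of colour $s$, let $\prc(s)$ be the set of colours of edges pointing to them, and put $\beta_s=|\prc(s)|$. By compatibility, the sets $\prc(s)$ partition the edge colours.

The \emph{RDAG model} has a parameter $\omega_s>0$ for each vertex colour and $\lambda_t\in\RR$ for each edge colour. Its concentration matrices are
\[
\Psi=(\id-\Lambda)\T\,\Omega^{-1}(\id-\Lambda),
\]
where $\Omega=\mathrm{diag}(\omega_{c(i)})$, and $\Lambda_{ij}$ is $\lambda_{c(ij)}$ if $j\to i$ and zero otherwise.

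\subsection{Maximum likelihood estimation}
Let the columns of $Y\in\RR^{m\times n}$ be $n\geq1$ samples. An \emph{MLE} is a matrix $\Psi$ in the model that maximises
\[
\ell_Y(\Psi)=\log\det\Psi-\tfrac1n\tr(\Psi YY\T).
\]

\subsection{Cholesky coordinates}
Every positive definite matrix is $a\T a$ for exactly one upper triangular $a$ with positive diagonal \cite[Lecture~23]{TB}. Let $V$ be the vector space of matrices $a$ with
\[
a_{ii}=a_{c(i)},\qquad a_{ij}=a_{c(ij)}\ \text{ if } j\to i,\qquad a_{ij}=0\ \text{ otherwise},
\]
where there is one free real coordinate for each colour. These matrices are upper triangular. Let $V_+\subset V$ consist of those with positive diagonal.

The matrix $a=\Omega^{-1/2}(\id-\Lambda)$ lies in $V_+$, with $a_s=\omega_s^{-1/2}$ and $a_t=-\omega_s^{-1/2}\lambda_t$ for $t\in\prc(s)$. These equations can be solved for the parameters given any $a\in V_+$. Hence $a\mapsto a\T a$ is a bijection from $V_+$ to the model. With $\|\cdot\|$ the Frobenius norm, we have
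\begin{equation}\label{eq:F}
\ell_Y(a\T a)=2\log F(a),\qquad\text{where}\quad F(a)=a_{11}\cdots a_{mm}\;e^{-\|aY\|^2/(2n)} .
\end{equation}

\section{Existence and uniqueness of the MLE}\label{sec:mle}

We write $Y^{(i)}$ for row $i$ of $Y$.

\begin{definition}[{\cite[Definition~4.1]{MRS}}]
The \emph{augmented sample matrix} $M_{Y,s}$ of a vertex colour $s$ has a top row $M^{(0)}_{Y,s}$, a lower row $M^{(t)}_{Y,s}$ for each $t\in\prc(s)$, and a block of $n$ columns for each vertex $i$ of colour $s$. In block $i$, the top row is $Y^{(i)}$, and row $t$ is the sum of the $Y^{(j)}$ over all edges $j\to i$ of colour $t$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.4]{MRS}}]\label{thm:main}
Let $(\Gcal,c)$ be a compatibly coloured DAG and let $Y\in\RR^{m\times n}$. In the RDAG model:
\begin{enumerate}
\item[(a)] $\ell_Y$ is unbounded above if and only if, for some $s$, the top row of $M_{Y,s}$ is in the span of its lower rows;
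\item[(b)] an MLE exists if and only if this happens for no $s$;
\item[(c)] there is exactly one MLE if and only if every $M_{Y,s}$ has full row rank.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:second}
For the graph in Example~\ref{ex:first},
\[
M_{Y,\mathrm{blue}}=\begin{pmatrix}Y^{(1)}&Y^{(2)}\\ Y^{(3)}&Y^{(3)}\\ Y^{(4)}&Y^{(4)}\end{pmatrix},\qquad
M_{Y,\mathrm{black}}=\begin{pmatrix}Y^{(3)}&Y^{(4)}\end{pmatrix}.
\]
For one generic sample, the only row relation is between the two lower rows of the first matrix. It accounts for the line of MLEs found above.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Group the coordinates of $a\in V$ into the row vectors $a^{[s]}=\big(a_s,(a_t)_{t\in\prc(s)}\big)$. By compatibility, these can be chosen independently. By the definition of $M_{Y,s}$, the product $a^{[s]}M_{Y,s}$ lists the rows of $aY$ of colour $s$, side by side. Therefore
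\begin{equation}\label{eq:K}
K:=\{k\in V: kY=0\}=\{k\in V: k^{[s]}M_{Y,s}=0\text{ for all }s\}.
\end{equation}

\smallskip
\noindent\emph{Case 1: the top row of some $M_{Y,s}$ is in the span of its lower rows.}
This relation gives $k\in K$ whose diagonal is $1$ on colour $s$ and $0$ elsewhere. Then
\[
F(\id+\tau k)=(1+\tau)^{\alpha_s}F(\id)\to\infty\qquad\text{as }\tau\to\infty,
\]
so $\ell_Y$ is unbounded and there is no MLE.

\smallskip
\noindent\emph{Case 2: this happens for no $s$.}
Then every $k\in K$ has zero diagonal, by \eqref{eq:K}, so adding $k$ preserves both $V_+$ and $F$. Write $V=W\oplus K$ with $\id\in W$. On $W$ the quadratic form $\|aY\|^2$ is positive definite. Thus $F|_W$ is a polynomial times a Gaussian, and it tends to zero at infinity. It therefore attains a maximum on the closed set $\{a\in W:\text{all }a_{ii}\geq0\}$, at some $\hat a$. Since $F(\hat a)\geq F(\id)>0$, we have $\hat a\in V_+$. No other point of $W\cap V_+$ is a maximiser, because
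\[
\log F(a)=\sum_i\log a_{ii}-\frac{\|aY\|^2}{2n}
\]
is strictly concave on this convex set. So the maximisers of $F$ on $V_+$ are exactly the points of $\hat a+K$.

\smallskip
The two cases give (a) and (b). They also show that there is exactly one MLE if and only if $K=0$, which is (c) by \eqref{eq:K}. \qed

\subsection{Two consequences}

\begin{remark}[The estimator]\label{rem:formula}
At a maximiser $\hat a$, the derivative of $\log F$ in any direction $x\in V$ vanishes:
\[
\langle xY,\hat aY\rangle=n\sum_i x_{ii}/\hat a_{ii}.
\]
Let $R_s=M^{(0)}_{Y,s}-\sum_{t\in\prc(s)}\hat\lambda_tM^{(t)}_{Y,s}$, so that $\hat a^{[s]}M_{Y,s}=\hat\omega_s^{-1/2}R_s$. Taking $x$ to be the coordinate vector of $t\in\prc(s)$ shows that $R_s$ is orthogonal to $M^{(t)}_{Y,s}$. Taking $x^{[s]}=\hat a^{[s]}$, with all other coordinates zero, gives $\hat\omega_s=\|R_s\|^2/(\alpha_sn)$. These are the least squares formulae of \cite[Algorithm~1]{MRS}.
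\end{remark}

The extension to graphs with cycles is posed as a problem in \cite{MRS}. Our argument answers the part about boundedness; we make no claim about existence or uniqueness of the MLE. For uncoloured graphs, the sample size needed for almost sure boundedness was found in \cite{DFKP}. Define the model, $V$ and $K$ as before, now requiring $\id-\Lambda$ to be invertible.

\begin{proposition}
For a compatibly coloured directed graph without loops, $\ell_Y$ is bounded above if and only if $\det(a+k)=\det(a)$ for all $a\in V$ and $k\in K$.
\end{proposition}

\begin{proof}
The model consists of the $a\T a$ with $a\in V_+$ invertible, and \eqref{eq:F} holds with $F(a)=|\det a|\,e^{-\|aY\|^2/(2n)}$. Negating a block $a^{[s]}$ negates some rows of $a$ and so preserves $F$. By continuity, $F$ therefore has the same supremum on $V_+$ as on $V$. If the polynomial $\det$ is non-constant on a line $a+\RR k$ with $k\in K$, then $F$ is unbounded on that line. Otherwise $F$ takes all its values on a complement of $K$, where it tends to zero at infinity.
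\end{proof}

\section{Maximum likelihood thresholds}\label{sec:thresholds}

Let $\mlt_e$ be the least $n\geq1$ for which an MLE exists for almost all $Y\in\RR^{m\times n}$. Define $\mlt_u$ likewise for a unique MLE. The \emph{generic rank} of a matrix depending linearly on $Y$ is its maximum rank. It is attained for almost all $Y$, namely wherever a suitable minor does not vanish. Let $r_s$ be the generic rank of the lower rows of $M_{Y,s}$ when $n=1$.

\begin{theorem}[{\cite[Theorem~5.3]{MRS}}]\label{thm:mlt}
Suppose that $c$ is compatible and that no edge joins two vertices of equal colour. Then
\begin{align*}
\max_s\Big\lfloor\frac{r_s-1}{\alpha_s-1}\Big\rfloor+1&\leq\mlt_e\leq\max_s\Big\lfloor\frac{\beta_s}{\alpha_s}\Big\rfloor+1,\\
\max_s\Big\lfloor\frac{\beta_s}{\alpha_s}\Big\rfloor+1&\leq\mlt_u\leq\max_s\,(\beta_s+2-r_s).
\end{align*}
When $\alpha_s=1$ the first quotient is read as $\beta_s$, in line with \cite[Proposition~5.9]{MRS}.
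\end{theorem}

\subsection{Proof of Theorem~\ref{thm:mlt}}
The following lemma replaces both \cite[Lemma~5.8]{MRS} and the appeal to \cite{DM}. It is an elementary relative of the classical fact that secant varieties grow in dimension until they fill their linear span.

\begin{lemma}\label{lem:grow}
Each additional sample raises the generic rank of $M_{Y,s}$, until it reaches $\beta_s+1$.
\end{lemma}

\begin{proof}
Take $Y$ attaining the generic rank, and suppose $M_{Y,s}$ has a non-zero row relation. As in \eqref{eq:K}, this relation is $k^{[s]}$ for a non-zero matrix $k\in V$ whose other blocks vanish. Append to $Y$ a column $y$ with $ky\neq0$. This destroys the relation and creates no new one, so the rank increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mlt}]
The conditions in Theorem~\ref{thm:main}(b) and (c) persist when samples are added, so we may treat one colour $s$ at a time.

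Full row rank of $M_{Y,s}$ requires $\alpha_sn>\beta_s$. On the other hand, the generic rank is at least $r_s$ for $n=1$, so it is $\beta_s+1$ for $n=\beta_s+2-r_s$ by Lemma~\ref{lem:grow}. This proves both bounds on $\mlt_u$.

If $\alpha_sn>\beta_s$, the lower rows span a proper subspace of $\RR^{\alpha_sn}$. By the hypothesis on edges, they do not involve the rows of $Y$ of colour $s$, which make up the top row. So the top row almost surely avoids their span. This proves the upper bound on $\mlt_e$.

For the lower bound, note that there is no MLE when the lower rows span $\RR^{\alpha_sn}$. If $\alpha_s=1$, they are sums over disjoint non-empty sets of rows of $Y$, so they almost surely span whenever $n\leq\beta_s$. If $\alpha_s\geq2$, we use $r_s\leq\alpha_s$. For $r_s<\alpha_s$ the claimed bound is at most $1$. For $r_s=\alpha_s$ it is $2$, and the lower rows almost surely span when $n=1$.
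\end{proof}

\begin{example}
In Example~\ref{ex:second}, the generic rank of $M_{Y,\mathrm{blue}}$ is two for one sample. By Lemma~\ref{lem:grow} it is three for two samples. Thus $\mlt_e=1$ and $\mlt_u=2$.
\end{example}

\section{Comparison with undirected models}\label{sec:rcon}

Let $Z$ be the space of symmetric matrices whose entries vanish at non-adjacent pairs of distinct vertices and are constant on each colour class of vertices or edges. The \emph{RCON model} \cite{HL} of the underlying undirected graph is $Z\cap\PD_m$, where $\PD_m$ is the positive definite cone.

Write $\ch(i)$ for the set of children of $i$. Let $\Gcal_i$ be the coloured star formed by $i$ and the edges to its children. For an edge $j\to i$, let $\Gcal_{(j\to i)}$ have the coloured vertices $\{i\}\cup(\ch(i)\cap\ch(j))$, and two edges $i\to p$, coloured $c(pi)$ and $c(pj)$, for each common child $p$. The symbol $\simeq$ denotes isomorphism of coloured graphs.

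\begin{theorem}[{\cite[Theorem~3.4]{MRS}}]
For a compatible colouring, the RDAG and RCON models coincide if and only if the following all hold:
\begin{enumerate}
\item[(a)] no two non-adjacent vertices have a common child;
\item[(b)] $\Gcal_i\simeq\Gcal_j$ whenever $c(i)=c(j)$;
\item[(c)] $\Gcal_{(j\to i)}\simeq\Gcal_{(l\to k)}$ whenever $c(ij)=c(kl)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q(a)=a\T a$. We first check, as in \cite[Proposition~3.8]{MRS}, that (a)--(c) are equivalent to $q(V_+)\subseteq Z$. Since $V_+$ is open in $V$, this inclusion says that the equations of $Z$ hold for $q(a)$ as polynomial identities. We have
\[
q(a)_{ij}=\sum_{p\in\ch(i)\cap\ch(j)}a_{c(pi)}a_{c(pj)}+
\begin{cases}
a_{c(i)}^2& \text{if } i=j,\\
a_{c(i)}a_{c(ij)}&\text{if } j\to i,\\
0&\text{if $i\neq j$ are non-adjacent.}
\end{cases}
\]
No cancellation is possible, so the vanishing conditions amount to (a). For two vertices or two edges of equal colour, the final terms agree by compatibility. The monomials in the sum list the edge colours of $\Gcal_i$, or the pairs of parallel edge colours of $\Gcal_{(j\to i)}$, with multiplicity. An edge colour determines the colour of its target, so the sums agree exactly when the graphs are isomorphic. This gives (b) and (c).

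It remains to see that inclusion forces equality. The Cholesky factor depends smoothly on the matrix, so $q$ is a diffeomorphism from the upper triangular matrices with positive diagonal onto $\PD_m$. Hence $q(V_+)$ is a closed submanifold of $\PD_m$ of dimension $\dim V$. Now $\dim V=\dim Z$, both being the number of colours. If $q(V_+)\subseteq Z$, it is therefore open and closed in the convex set $Z\cap\PD_m$, and so equal to it.
\end{proof}

\appendix

\section{Stability}\label{sec:stability}

The two cases of Section~\ref{sec:proof} also give the link with invariant theory, which \cite{MRS} extended from the group models of \cite{AKRS} to RDAG models. Put $A=\{a\in V:\det a=1\}$ and $A\cdot Y=\{aY:a\in A\}$. Call $Y$ \emph{unstable} if $0$ is in the closure of $A\cdot Y$, and \emph{semistable} otherwise. Call $Y$ \emph{polystable} if $Y\neq0$ and $A\cdot Y$ is closed, and \emph{stable} if, in addition, $A_Y=\{a\in A:aY=Y\}$ is finite.

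\begin{theorem}[{\cite[Theorem~A.2]{MRS}}]
For a compatibly coloured DAG, $Y$ is unstable, semistable, polystable or stable exactly when, respectively, $\ell_Y$ is unbounded above, $\ell_Y$ is bounded above, an MLE exists, or a unique MLE exists.
\end{theorem}

\begin{proof}
In Case~1, the matrix $(1+\tau)^{-\alpha_s/m}(\id+\tau k)$ lies in $A$ and sends $Y$ to $(1+\tau)^{-\alpha_s/m}Y$, which tends to $0$. So $Y$ is unstable. It is not polystable, since $0\notin A\cdot Y$ when $Y\neq0$.

In Case~2, adding $k\in K$ preserves $\det a$ and $aY$. Hence $A\cdot Y$ is the image of the closed set $A\cap W$ under the injective linear map $a\mapsto aY$ on $W$. This image is closed, contains $Y$ and omits $0$, so $Y$ is semistable and polystable. Finally $A_Y=\id+K$, which is finite exactly when $K=0$, that is, when the MLE is unique.
\end{proof}

\end{document}
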